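\documentclass{amsart}
\usepackage{amssymb,stmaryrd,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ctxt}[2]{#1 \mathbin{;} #2}
\newcommand{\ibox}[1]{\mathsf{box}\ #1}
\newcommand{\letbox}[3]{\mathsf{let\ box}\ #1 \Leftarrow #2\ \mathsf{in}\ #3}
\newcommand{\fixbox}[2]{\mathsf{fix}\ #1\ \mathsf{in\ box}\ #2}
\newcommand{\fixn}[3]{\mathsf{fix}^{#1}\, #2\ \mathsf{in\ box}\ #3}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\red}{\longrightarrow}
\newcommand{\redt}{\longrightarrow^{\ast}}
\newcommand{\sys}[1]{\textsf{\upshape #1}}

\begin{document}

\title[Normalization for Dual-context Calculi]
{Normalization for Dual-context Calculi:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

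\begin{abstract}
Kavvos's normalization theorem for the dual-context calculi of the modal logics
K, T, K4, GL and S4 states that reduction, including commuting conversions, is
confluent and strongly normalizing, and that normal forms have the subformula
property. We give a short, self-contained proof for K, T, K4 and S4, in which
termination follows from a single inequality. For GL we show that strong
normalization is false: there is a proof of the G\"odel-L\"ob axiom with no
normal form. The rest of the theorem does hold for GL. Moreover, the same
inequality shows that reduction terminates at every bounded modal depth, and
that every provable formula has a normal proof.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{dual-context} calculus keeps modal assumptions apart from ordinary ones.
Pfenning and Davies \cite{PD01} used this device to obtain a $\lambda$-calculus
for constructive \sys{S4}. Kavvos \cite{Kav20} extended it to a family of five
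calculi, \sys{DK}, \sys{DT}, \sys{DK4}, \sys{DGL} and \sys{DS4}. His central
proof-theoretic result \cite[\S4]{Kav20} is a normalization theorem: in each
calculus reduction is confluent and strongly normalizing, and normal forms have
the subformula property. The argument uses parallel reduction for confluence.
For termination it uses a translation into the simply-typed $\lambda$-calculus,
the strong normalization of that calculus, and two further measures for the
commuting conversions. The case of \sys{DGL} is treated separately, by
reducibility candidates.

Our first aim is to replace this machinery by one calculation. We interpret a
term as a pair, consisting of a positive integer, its \emph{cost}, and a monotone
description of its behaviour under elimination. Every elimination pays twice the
cost of its major premise. Then each step of reduction, whether a $\beta$-step or
a commuting conversion, lowers the cost. Confluence follows by checking two
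overlaps between rules. The only external result we use is Newman's lemma. In
particular, we do not assume that any other calculus normalizes.

Our second aim is to settle the case of \sys{GL}. Here we cannot prove the
theorem as it is stated in \cite{Kav20}, because its strong normalization clause
is false. We prove every other clause in full.

\subsection*{A road map}

In \S\ref{sec:calculi} we recall the calculi and prove the two structural lemmas
that we need. The theorem is stated in \S\ref{sec:red}. We prove the subformula
property in \S\ref{sec:sub}, strong normalization in \S\ref{sec:sn}, and
confluence in \S\ref{sec:conf}. The results specific to \sys{GL} are in
\S\ref{sec:gl}. We do not revisit the Hilbert systems or the categorical
semantics of \cite{Kav20}, whose treatment does not depend on normalization.

\subsection*{The case of G\"odel and L\"ob}

In \sys{DGL} the introduction form for $\Box$ is a fixed point, which unfolds
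when it meets an elimination. However, its body may itself apply an elimination
to the recursion variable. Each unfolding then triggers the next, one box further
down, and reduction is allowed under boxes. This produces a well-typed term with
no normal form (Proposition~\ref{prop:loop}).

We show that divergence always involves such an unbounded descent: reduction
under a bounded number of boxes is strongly normalizing
(Proposition~\ref{prop:depth}). We also recover the logical consequence that
normalization was meant to supply, namely that every derivable sequent has a
normal derivation (Proposition~\ref{prop:normal}).

\subsection*{Related work on normalization}

Strong normalization with commuting conversions has been proved by translation
into a calculus already known to normalize \cite{BBdP98,dG02,Woj08}, by
reducibility with respect to stacks of eliminations \cite{LS05}, and by nested
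inductions on types and terminating terms \cite{JM03,Dav09}. Ohta and Hasegawa
\cite{OH06} treat a linear dual-context calculus. Valliappan \cite{Val26} has
recently constructed normal derivations for dual-context \sys{K} and \sys{S4} by
evaluation, which is a weaker property than strong normalization.

The method closest to ours is Gandy's interpretation of terms by monotone
functionals \cite{Gan80}, which van de Pol and Schwichtenberg \cite{vdPS95}
extended to permutative conversions by means of strict functionals. The pairing
of a functional with a number is due to de Vrijer \cite{dV87}, and reappears in
cost analysis \cite{DPR13,KV21}. Doubling is the usual way to orient an
associativity law; compare the permutation degree of \cite{dG02}. What we add is
the particular interpretation in \S\ref{sec:sn}. It charges costs only to the
outermost number, so it needs neither a strictness condition nor arithmetic at
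higher types, and one line of calculation covers all commuting conversions.

Our proof also avoids two gaps in \cite{Kav20} that are unrelated to \sys{GL}.
The translation in \cite[\S4.4]{Kav20} discards $M$ from $\letbox{u}{M}{N}$ when
$u$ is not free in $N$, so it does not count the $\beta$-steps inside $M$. The
triangle property in \cite[\S4.3]{Kav20} fails for
$\pi_1(\letbox{u}{\ibox{x}}{y})$: its reduct $\pi_1(y)$ does not reduce to its
complete development $\letbox{u}{\ibox{x}}{\pi_1(y)}$.

\subsection*{Related work on recursion and provability}

We bound the unfolding of fixed points by numerical labels, in the manner of
Hyland and Wadsworth. Deducing confluence from a terminating labelled calculus is
also classical \cite[Ch.~14]{Bar84}. For guarded recursion, Severi and de Vries
\cite{SdV12} proved infinitary normalization, and Abel and Vezzosi \cite{AV14}
proved strong normalization at each finite depth.
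Proposition~\ref{prop:depth} is an analogue of the latter result.

Cut elimination for sequent calculi of intuitionistic \sys{GL} is known
\cite{vdGI21}. Our proof of Proposition~\ref{prop:normal} adapts to terms
Shamkanov's idea of folding an infinite proof into a finite one \cite{Sha14}. The
device of recording the boxed formul\ae{} that are already available is taken
from later forms of that argument \cite{SS21,SMS26}.

\section{Types, terms, and metatheory}\label{sec:calculi}

\subsection{The calculi}

Types are given by $A,B ::= p \mid A\times B \mid A\to B \mid \Box A$, where $p$
is an atom. Each variable carries a type. Terms are identified up to
$\alpha$-conversion, and bound variables are always chosen fresh. A judgment has
the form $\ctxt{\Delta}{\Gamma}\vdash M:A$, where the \emph{modal zone} $\Delta$
and the \emph{intuitionistic zone} $\Gamma$ are finite sets of variables. All
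five systems have the following rules.
\begin{gather*}
\frac{(x:A)\in\Gamma}{\ctxt{\Delta}{\Gamma}\vdash x:A}
\qquad
\frac{\ctxt{\Delta}{\Gamma}\vdash M:A\quad\ctxt{\Delta}{\Gamma}\vdash N:B}
     {\ctxt{\Delta}{\Gamma}\vdash\langle M,N\rangle:A\times B}
\qquad
\frac{\ctxt{\Delta}{\Gamma}\vdash M:A_1\times A_2}
     {\ctxt{\Delta}{\Gamma}\vdash\pi_i(M):A_i}
\\[1ex]
\frac{\ctxt{\Delta}{\Gamma,x:A}\vdash M:B}
     {\ctxt{\Delta}{\Gamma}\vdash\lambda x.M:A\to B}
\qquad
\frac{\ctxt{\Delta}{\Gamma}\vdash M:A\to B\quad\ctxt{\Delta}{\Gamma}\vdash N:A}
     {\ctxt{\Delta}{\Gamma}\vdash MN:B}
\\[1ex]
\frac{\ctxt{\Delta}{\Gamma}\vdash M:\Box A\quad\ctxt{\Delta,u:A}{\Gamma}\vdash N:C}
     {\ctxt{\Delta}{\Gamma}\vdash\letbox{u}{M}{N}:C}
\end{gather*}
Write $\Delta^\sharp$ for the pair of zones $(\ctxt{\cdot}{\Delta})$ in \sys{DK}
and \sys{DT}, for $(\ctxt{\Delta}{\Delta})$ in \sys{DK4} and \sys{DGL}, and for
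$(\ctxt{\Delta}{\cdot})$ in \sys{DS4}. The remaining rules are
\[
\frac{(u:A)\in\Delta}{\ctxt{\Delta}{\Gamma}\vdash u:A}
\qquad
\frac{\Delta^\sharp\vdash M:A}{\ctxt{\Delta}{\Gamma}\vdash\ibox{M}:\Box A}
\qquad
\frac{\ctxt{\Delta}{\Delta,z:\Box A}\vdash M:A}
     {\ctxt{\Delta}{\Gamma}\vdash\fixbox{z}{M}:\Box A}
\]
The first, the \emph{modal variable rule}, belongs only to \sys{DT} and
\sys{DS4}. The second belongs to every system except \sys{DGL}, which has the
third instead. In \sys{DGL} we let $\ibox{M}$ abbreviate $\fixbox{w}{M}$ with $w$
fresh. We call both $\ibox{M}$ and $\fixbox{z}{M}$ \emph{boxes}. Abstractions,
pairs and boxes are \emph{introductions}. The \emph{depth} of an occurrence of a
subterm is the number of boxes that strictly enclose it.

\subsection{Complementary variables}

In \cite{Kav20} the two zones must be disjoint. The premise of the box rule for
\sys{DK4} is therefore written $\ctxt{\Delta}{\Delta^\bot}\vdash M^\bot:A$, and
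similarly for \sys{DGL}. Here $(-)^\bot$ renames the intuitionistic zone together
with the variable occurrences of depth $0$. In these two systems a free
occurrence refers to the intuitionistic zone exactly when it has depth $0$, so
the renaming does not affect derivability. Hence, by induction on the size of
terms, the two presentations type the same terms. We let the zones overlap and
omit the renaming.

\subsection{Structural theorems}

\begin{lem}[Weakening]\label{lem:weak}
If $\ctxt{\Delta}{\Gamma}\vdash M:A$, $\Delta\subseteq\Delta'$ and
$\Gamma\subseteq\Gamma'$, then $\ctxt{\Delta'}{\Gamma'}\vdash M:A$. In \sys{DT}
and \sys{DS4} the last hypothesis may be relaxed to
$\Gamma\subseteq\Delta'\cup\Gamma'$.
\end{lem}

\begin{proof}
By induction on the derivation. A variable that moves to the modal zone is typed
by the modal variable rule. For boxes, each zone of $\Delta^\sharp$ is contained
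in the corresponding zone of $(\Delta')^\sharp$.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
Let $\ctxt{\Delta}{\Gamma}\vdash N:C$, and let $\Delta',\Gamma'$ be the result of
deleting a variable $x:A$ from $\Delta,\Gamma$. Suppose that
\begin{enumerate}
\item[(a)] if $x\in\Gamma$, then $\ctxt{\Delta'}{\Gamma'}\vdash M:A$, and
\item[(b)] if $x\in\Delta$, then $(\Delta')^\sharp\vdash M:A$.
\end{enumerate}
Then $\ctxt{\Delta'}{\Gamma'}\vdash N[M/x]:C$.
\end{lem}

\begin{proof}
By induction on the derivation. If $N$ is $x$, use (a) for the ordinary variable
rule, and (b) with Lemma~\ref{lem:weak} for the modal one. Under a binder, (a)
and (b) persist by weakening. It remains to check that they pass to the premise
of a box rule. If $x$ lies in the intuitionistic zone of that premise, then
$x\in\Delta$, and the old (b) supplies the new (a), after weakening by $z$ in
\sys{DGL}. If $x$ lies in its modal zone, then that zone is $\Delta$, and (b) is
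unchanged.
\end{proof}

\section{Reduction}

\subsection{The reduction}\label{sec:red}

A \emph{frame} is a single elimination with its major premise removed:
\[
E\ ::=\ [-]\,N \ \mid\ \pi_i([-]) \ \mid\ \letbox{u}{[-]}{N}.
\]
Thus every term is a variable, an introduction, or of the form $E[M]$. The
relation $\red$ applies one of the following rules anywhere in a term, including
inside boxes.
\begin{align*}
(\lambda x.M)N &\red M[N/x] \tag{$\beta_\to$}\\
\pi_i(\langle M_1,M_2\rangle) &\red M_i \tag{$\beta_\times$}\\
\letbox{u}{\ibox{M}}{N} &\red N[M/u] \tag{$\beta_\Box$}\\
\letbox{u}{(\fixbox{z}{M})}{N} &\red N[M[\fixbox{z}{M}/z]/u]
  \tag{$\beta_{\mathsf{fix}}$}\\
E[\letbox{u}{M}{N}] &\red \letbox{u}{M}{E[N]} \tag{comm}
\end{align*}
In (comm) the variable $u$ is not free in $E$. The three instances of this rule
are the three commuting conversions of \cite[\S4.1]{Kav20}, so $\red$ is exactly
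the reduction studied there. A term is \emph{normal} if it contains no redex. The
\emph{depth} of a step is the depth of the contracted redex.

Our goal is the following.

\begin{thm}[Normalization]\label{thm:main}
Let $\ctxt{\Delta}{\Gamma}\vdash M:A$ in one of the five systems.
\begin{enumerate}
\item If $M$ is normal, then every type in its derivation is a subexpression of
$A$ or of a type in $\Delta$ or $\Gamma$.
\item In \sys{DK}, \sys{DT}, \sys{DK4} and \sys{DS4}, there is no infinite
reduction from $M$.
\item If $M\redt P$ and $M\redt Q$, then $P$ and $Q$ have a common reduct.
\item In \sys{DGL}, $M$ need not have a normal form. However, there is no
infinite reduction from $M$ whose steps have bounded depth, and there is a normal
$N$ with $\ctxt{\Delta}{\Gamma}\vdash N:A$.
\end{enumerate}
\end{thm}

We first check that reduction stays within each system.

\begin{lem}[Subject reduction]\label{lem:sr}
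If $\ctxt{\Delta}{\Gamma}\vdash P:C$ and $P\red Q$, then
$\ctxt{\Delta}{\Gamma}\vdash Q:C$.
\end{lem}

\begin{proof}
It suffices to consider steps at the root. The case $(\beta_\times)$ is
immediate, (comm) follows by weakening, and $(\beta_\to)$ and $(\beta_\Box)$ are
instances of Lemma~\ref{lem:subst}. For $(\beta_{\mathsf{fix}})$, put
$F=\fixbox{z}{M}$. The premise $\ctxt{\Delta}{\Delta,z:\Box A}\vdash M:A$ yields
$\Delta^\sharp\vdash F:\Box A$. Substituting for $z$ gives
$\Delta^\sharp\vdash M[F/z]:A$, and we then substitute this term for $u$.
\end{proof}

\subsection{Subformula property}\label{sec:sub}

This part is Prawitz's standard argument \cite{Pra65}, which is also the one used
in \cite{Kav20}. Let $\Sigma$ be a set of types closed under subexpressions. A
\emph{$\Sigma$-judgment} is a derivable judgment
$\ctxt{\Delta}{\Gamma}\vdash M:A$ such that $A$ and the types in $\Delta$ and
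$\Gamma$ belong to $\Sigma$. A term is \emph{neutral} if it is a variable, or is
$PN$ or $\pi_i(P)$ with $P$ neutral.

\begin{lem}\label{lem:sub}
If $E[P]$ is well-typed and has no redex of depth $0$, then $P$ is neutral. If
the term of a $\Sigma$-judgment has no redex of depth $0$, then the premises of
the last rule in its derivation are $\Sigma$-judgments.
\end{lem}

\begin{proof}
The term $P$ is not a $\mathsf{let}$, because of (comm). Nor is it an
introduction, for by typing that would form a $\beta$-redex with $E$. So it is a
variable, an application or a projection, and by induction it is neutral.

The second claim is clear for introduction rules. In an elimination $E[P]$, the
type of the neutral term $P$ is a subexpression of the type of its head variable,
and so lies in $\Sigma$. Any new type in the other premise is a subexpression of
the type of $P$.
\end{proof}

Theorem~\ref{thm:main}(1) follows by induction on the derivation.

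\subsection{Strong normalization}\label{sec:sn}

The zones play no role in termination, so we discard them. To cover \sys{DGL} at
the same time, we limit how often a fixed point may unfold.

\begin{defi}
A \emph{labelled term} is a term formed by the rules of \S\ref{sec:calculi} with
all zones ignored, in which each $\mathsf{fix}$ carries a label $n\geq0$. Thus
any variable may be used anywhere, at its own type. Labelled terms reduce as
before, except that $(\beta_{\mathsf{fix}})$ becomes
\[
\letbox{u}{(\fixn{n+1}{z}{M})}{N}\ \red\ N[M[\fixn{n}{z}{M}/z]/u].
\]
\end{defi}

A labelled term has a unique type, which substitution and reduction preserve.
Terms of \sys{DK}, \sys{DT}, \sys{DK4} and \sys{DS4} contain no $\mathsf{fix}$,
so they are already labelled terms, with the same reductions.

For each type $A$ we define posets $U_A$ and $V_A$ by
\begin{gather*}
V_A=\{1,2,3,\dots\}\times U_A,\\
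U_p=\{\ast\},\qquad U_{A\times B}=V_A\times V_B,\qquad
U_{A\to B}=[V_A\to V_B],\qquad U_{\Box A}=V_A.
\end{gather*}
Here $[V_A\to V_B]$ is the set of order-preserving maps, and products and maps
are ordered pointwise. Each of these posets has a least element $\bot$. We write
$a\in V_A$ as $a=(|a|,a^\circ)$, and call $|a|$ its \emph{cost}. For an integer
$k\geq0$ we put $k+a=(k+|a|,a^\circ)$.

An \emph{environment} $\rho$ assigns an element of $V_A$ to each variable of type
$A$. For a labelled term $M$ of type $A$ we define $\sem{M}\rho\in V_A$ by
\begin{align*}
\sem{x}\rho &= \rho(x)\\
\sem{\lambda x.M}\rho &= (|g(\bot)|,\,g)
  &&\text{where } g(a)=\sem{M}\rho[x\mapsto a]\\
\sem{\langle M_1,M_2\rangle}\rho &= (|a_1|+|a_2|,\,(a_1,a_2))
  &&\text{where } a_i=\sem{M_i}\rho\\
\sem{\ibox{M}}\rho &= (|a|,\,a)
  &&\text{where } a=\sem{M}\rho\\
\sem{\fixn{n}{z}{M}}\rho &= h^{n+1}(\bot)
  &&\text{where } h(a)=\sem{\ibox{M}}\rho[z\mapsto a]\\
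\sem{E[M]}\rho &= 2|a|+E_\rho(a^\circ)
  &&\text{where } a=\sem{M}\rho,
\end{align*}
and the frames act by
\begin{align*}
([-]\,N)_\rho(g) &= |b|+g(b) \qquad\text{where } b=\sem{N}\rho\\
(\pi_i([-]))_\rho(a_1,a_2) &= a_i\\
(\letbox{u}{[-]}{N})_\rho(a) &= \sem{N}\rho[u\mapsto a].
\end{align*}
Every operation in these clauses is monotone. So, by induction on $M$, the value
$\sem{M}\rho$ is well-defined, is monotone in $\rho$, and depends only on the
values of $\rho$ at the free variables of $M$. In particular, the maps $g$, $h$
and $E_\rho$ are monotone. Since the clauses use subterms only through their
values, another induction on $M$ gives
\begin{equation}\label{eq:subst}
\sem{M[N/x]}\rho=\sem{M}\rho[x\mapsto\sem{N}\rho].
\end{equation}

\begin{thm}[Descent]\label{thm:descent}
If $P\red P'$ is a step between labelled terms, then
$\sem{P}\rho\geq 1+\sem{P'}\rho$ for every $\rho$. Hence every reduction from $P$
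has fewer than $|\sem{P}\rho|$ steps.
\end{thm}

\begin{proof}
By induction on $P$.

\smallskip\noindent\textsc{Case}($\beta$-step at the root). By the definitions
and \eqref{eq:subst},
\begin{align*}
\sem{(\lambda x.M)N}\rho &= k_1+\sem{M[N/x]}\rho,\\
\sem{\pi_i(\langle M_1,M_2\rangle)}\rho &= k_2+\sem{M_i}\rho,\\
\sem{\letbox{u}{\ibox{M}}{N}}\rho &= k_3+\sem{N[M/u]}\rho,
\end{align*}
where each $k_j$ is a nonempty sum of costs, and so is positive. The case
$(\beta_{\mathsf{fix}})$ follows from the third equation, because
\[
\sem{\fixn{n+1}{z}{M}}\rho=h(\sem{\fixn{n}{z}{M}}\rho)
=\sem{\ibox{(M[\fixn{n}{z}{M}/z])}}\rho.
\]

\smallskip\noindent\textsc{Case}(commuting conversion at the root). Let
$\sem{M}\rho=(m,a)$ and $\sem{N}\rho[u\mapsto a]=(n,c)$, so that
$\sem{\letbox{u}{M}{N}}\rho=(2m+n,c)$. As $u$ is not free in $E$,
\begin{align*}
\sem{E[\letbox{u}{M}{N}]}\rho &= 4m+2n+E_\rho(c)\\
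&= 2m+\sem{\letbox{u}{M}{E[N]}}\rho.
\end{align*}

\smallskip\noindent\textsc{Case}(step in an immediate subterm $Q$). Let the step
be $Q\red Q'$. By the induction hypothesis $\sem{Q}\sigma\geq1+\sem{Q'}\sigma$
for every environment $\sigma$. Every clause is monotone in the values of the
subterms, so $\sem{P}\rho\geq\sem{P'}\rho$. Moreover, unless $P$ is a
$\mathsf{fix}$, its cost is a sum of monotone quantities, one of which is
$|\sem{Q}\sigma|$ for a $\sigma$ that the step does not change. This $\sigma$ is
$\rho[x\mapsto\bot]$ if $P=\lambda x.Q$, it is
$\rho[u\mapsto(\sem{M}\rho)^\circ]$ if $P=\letbox{u}{M}{Q}$, and it is $\rho$ in
the other cases. So the cost drops by at least $1$.

If $P=\fixn{n}{z}{Q}$, let $h$ and $h'$ be the maps associated with $P$ and $P'$.
Then $h(a)\geq1+h'(a)$ for all $a$, and monotonicity gives
$h^{n+1}(\bot)\geq h((h')^n(\bot))\geq1+(h')^{n+1}(\bot)$.
\end{proof}

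This proves Theorem~\ref{thm:main}(2).

\subsection{Confluence}\label{sec:conf}

A relation is \emph{locally confluent} if any two one-step reducts of a term have
a common reduct. Newman's lemma \cite{New42} states that a locally confluent
relation with no infinite reductions is confluent.

\begin{lem}\label{lem:local}
Reduction of labelled terms is locally confluent.
\end{lem}

\begin{proof}
If $M\red M'$, then $M[N/x]\red M'[N/x]$ and $N[M/x]\redt N[M'/x]$. Also, no rule
repeats a term metavariable on its left-hand side. So two steps can be joined if
one redex lies within the instance of a term metavariable of the other: contract
the outer redex on one side, and the copies of the inner redex on the other.
Steps at disjoint redexes commute.

Every redex matches exactly one rule, and has the form $E[H]$ with $H$ an
introduction or a $\mathsf{let}$. The only remaining possibility is therefore
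that $H$ is itself the second redex. Then $H$ is a $\mathsf{let}$, and the outer
step is (comm). There are two cases.

Suppose the inner step is a $\beta$-step $\letbox{u}{P}{N}\red N[Q/u]$, where $Q$
is determined by the box $P$. The outer step gives $\letbox{u}{P}{E[N]}$, and
this reduces to $E[N[Q/u]]$, which is the result of the inner step.

Otherwise $H=\letbox{v}{(\letbox{u}{M}{N})}{P}$. Both sides then reach
\[
\letbox{u}{M}{\letbox{v}{N}{E[P]}},
\]
by one use of (comm) after the outer step, and by two after the inner step.
\end{proof}

By Theorem~\ref{thm:descent} and Newman's lemma, labelled reduction is confluent.
This is Theorem~\ref{thm:main}(3) for the four systems without $\mathsf{fix}$. In
\sys{DGL}, take two reductions from $M$, each of length at most $n$, and give
every $\mathsf{fix}$ in $M$ the label $n$. A step lowers the least label by at
most one, so both reductions lift to labelled ones. Join these, and erase the
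labels.

\subsection{The case of \sys{GL}}\label{sec:gl}

The next three propositions make up Theorem~\ref{thm:main}(4).

\begin{prop}\label{prop:loop}
There is a closed \sys{DGL} term of type $\Box(\Box p\to p)\to\Box p$ that has no
normal form.
\end{prop}

\begin{proof}
Write $\eta(M)=\letbox{v}{M}{\ibox{v}}$. The typing rules give
$\ctxt{\Delta}{\Gamma}\vdash\eta(M):\Box p$ whenever
$\ctxt{\Delta}{\Gamma}\vdash M:\Box p$. Now let $\Delta=\{f:\Box p\to p\}$, and
put
\[
F=\fixbox{z}{(f\,\eta(z))},\qquad T=\eta(F).
\]
We have $\ctxt{\Delta}{\Delta,z:\Box p}\vdash f\,\eta(z):p$. (In the notation of
\cite{Kav20} this premise reads
$\ctxt{\Delta}{\Delta^\bot,z^\bot:\Box p}\vdash f^\bot\,\eta(z^\bot):p$.) Hence
$F$ and $T$ have type $\Box p$ in $\ctxt{\Delta}{\Gamma}$, for any $\Gamma$. The
only redex in $T$ is $T$ itself, and $(\beta_{\mathsf{fix}})$ gives
\[
T\ \red\ (\ibox{v})[f\,\eta(F)/v]\ =\ \ibox{(f\,T)}.
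\]
The only redex in the result is the new copy of $T$. So the only maximal
reduction from $T$ is the infinite one
\[
T\red\ibox{(f\,T)}\red\ibox{(f\,(\ibox{(f\,T)}))}\red\cdots
\]
The closed term $\lambda x.\,\letbox{f}{x}{T}$ has the stated type, and its only
reductions are those inside $T$.
\end{proof}

The steps in this example have depths $0,1,2,\dots$. We now show that the depths
in an infinite reduction are always unbounded.

\begin{prop}\label{prop:depth}
For each $d$, no well-typed \sys{DGL} term has an infinite reduction all of whose
steps have depth less than $d$.
\end{prop}

\begin{proof}
Call a labelling \emph{ample} if $n+k\geq d$ for every $\mathsf{fix}^n$ of depth
$k$. The labelling with constant value $d$ is ample. By Lemma~\ref{lem:sr} and
Theorem~\ref{thm:descent}, it suffices to show that a step of depth $k<d$ from an
amply labelled \sys{DGL} term lifts to a labelled step with an ample result.

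The rules $(\beta_\to)$, $(\beta_\times)$ and (comm) change no label, and move no
$\mathsf{fix}$ to a smaller depth. In a $(\beta_{\mathsf{fix}})$ step the
unfolded $\mathsf{fix}$ has depth $k$, so its label is some $n+1\geq d-k\geq1$.
The step therefore lifts, with contractum $N[M[\fixn{n}{z}{M}/z]/u]$. As
\sys{DGL} lacks the modal variable rule, $u$ occurs in $N$ only inside boxes. So
every copy of $M$ lands at depth at least $k+1$, which was the depth of $M$
before the step. The new occurrences of $\mathsf{fix}^n$ also have depth at least
$k+1$, and $n+k+1\geq d$.
\end{proof}

The case $d=1$ is already enough to produce normal proofs.

\begin{prop}\label{prop:normal}
If $\ctxt{\Delta}{\Gamma}\vdash M:A$ in \sys{DGL}, then
$\ctxt{\Delta}{\Gamma}\vdash N:A$ for some normal $N$.
\end{prop}

\begin{proof}
Fix a finite set $\Sigma$ of types closed under subexpressions. We prove the
claim for all $\Sigma$-judgments, by induction on the number of types in $\Sigma$
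that are not the type of a variable in $\Delta$.

By Proposition~\ref{prop:depth} and Lemma~\ref{lem:sr} we may assume that $M$ has
no redex of depth $0$. It then suffices to replace each box of depth $0$ by a
normal box with the same typing, since this creates no redex. Such a box is typed
by an inference
\[
\frac{\ctxt{\Delta'}{\Delta',z:\Box B}\vdash Q:B}
     {\ctxt{\Delta'}{\Gamma'}\vdash\fixbox{z}{Q}:\Box B}
\]
with $\Delta\subseteq\Delta'$. Its premise is a $\Sigma$-judgment, by repeated
use of Lemma~\ref{lem:sub}.

If $\Delta$ contains a variable $v:B$, replace the box by $\ibox{v}$. Otherwise,
weaken the premise by adding a fresh $v:B$ to its modal zone. The induction
hypothesis now applies, and gives a normal $Q'$ with
$\ctxt{\Delta',v:B}{\Delta',z:\Box B}\vdash Q':B$. Replace the box by
$\fixbox{z}{(\letbox{v}{z}{Q'})}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

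\begin{rem}
For readers comparing with \cite[\S4.5]{Kav20}, we locate the error there. The
\emph{Candidats} theorem is used to conclude that any family of judgments with
the closure properties \sys{P0}--\sys{P5} contains all derivable judgments. Its
proof treats $\mathsf{let}$ as in \sys{K}, whereas \sys{GL} requires the
reducibility of the unfolding $M[\fixbox{z}{M}/z]$.

That conclusion is itself false. With $T$ as in Proposition~\ref{prop:loop}, call
a term \emph{bad} if it has a common reduct with $T$, or with $x\,T$ for some
variable $x$. Take the family of derivable judgments whose terms are not bad. By
confluence, badness is invariant under reduction and expansion, which gives
\sys{P2} and \sys{P5}(a,b), while \sys{P0} is trivial. A bad term reduces to
$\ibox{(f\,T')}$ or to $x\,T'$, where $T\redt T'$. So variables, abstractions and
pairs are not bad, and a box is bad only if its complemented body is. This gives
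\sys{P1} and \sys{P4}.

The properties \sys{P3} and \sys{P5}(c) concern a term $E[M]$ whose immediate
subterms are not bad. If $M$ reduces to an introduction, their hypotheses provide
a reduct of $E[M]$ that is not bad. Otherwise, by Proposition~\ref{prop:depth}
and Lemma~\ref{lem:sub}, $M$ reduces to a neutral term or to a $\mathsf{let}$
with a neutral major premise. In the first case $E[M]$ could be bad only by
reducing to $x\,T'$, and then its argument would be bad. In the second case
$E[M]$ also reduces to a $\mathsf{let}$ with a neutral major premise. Reduction
preserves this shape, so $E[M]$ is not bad. Thus the family satisfies
\sys{P0}--\sys{P5} but omits $T$.
\end{rem}

\section{Conclusion \& further directions}

One interpretation, which ignores the zones, gives termination for four of the
dual-context calculi and confluence for all five. For \sys{DGL} it gives
termination at every bounded depth, and Proposition~\ref{prop:loop} shows that
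the bound cannot be removed.

The normal proof constructed in Proposition~\ref{prop:normal} need not be a
reduct of the given one. It would be interesting to find a terminating and
confluent system of local rules for \sys{DGL} with the same normal forms. Such a
system must go beyond the convertibility generated by $\red$, since by confluence
$T$ is not convertible to any normal term.

\begin{thebibliography}{BBdP98}

\bibitem[AV14]{AV14}
A.~Abel and A.~Vezzosi.
A formalized proof of strong normalization for guarded recursive types.
In \emph{APLAS 2014}, LNCS 8858, pages 140--158. Springer, 2014.

\bibitem[Bar84]{Bar84}
H.~P. Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem[BBdP98]{BBdP98}
N.~Benton, G.~M. Bierman, and V.~de~Paiva.
Computational types from a logical perspective.
\emph{Journal of Functional Programming}, 8(2):177--193, 1998.

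\bibitem[Dav09]{Dav09}
R.~David.
A short proof that adding some permutation rules to $\beta$ preserves SN.
arXiv:0904.2955, 2009.

\bibitem[dG02]{dG02}
P.~de~Groote.
On the strong normalisation of intuitionistic natural deduction with
permutation-conversions.
\emph{Information and Computation}, 178(2):441--464, 2002.

\bibitem[DPR13]{DPR13}
N.~Danner, J.~Paykin, and J.~S. Royer.
A static cost analysis for a higher-order language.
In \emph{PLPV 2013}. ACM, 2013.

\bibitem[dV87]{dV87}
R.~de~Vrijer.
Exactly estimating functionals and strong normalization.
\emph{Indagationes Mathematicae}, 49(4):479--493, 1987.

\bibitem[Gan80]{Gan80}
R.~O. Gandy.
Proofs of strong normalization.
In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism}, pages 457--477. Academic Press, 1980.

\bibitem[JM03]{JM03}
F.~Joachimski and R.~Matthes.
Short proofs of normalization for the simply-typed $\lambda$-calculus,
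permutative conversions and G\"odel's T.
\emph{Archive for Mathematical Logic}, 42(1):59--87, 2003.

\bibitem[Kav20]{Kav20}
G.~A. Kavvos.
Dual-context calculi for modal logic.
\emph{Logical Methods in Computer Science}, 16(3):10, 2020. arXiv:1602.04860.

\bibitem[KV21]{KV21}
C.~Kop and D.~Vale.
Tuple interpretations for higher-order complexity.
In \emph{FSCD 2021}. arXiv:2105.01112.

\bibitem[LS05]{LS05}
S.~Lindley and I.~Stark.
Reducibility and $\top\top$-lifting for computation types.
In \emph{TLCA 2005}, LNCS 3461, pages 262--277. Springer, 2005.

\bibitem[New42]{New42}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics}, 43(2):223--243, 1942.

\bibitem[OH06]{OH06}
Y.~Ohta and M.~Hasegawa.
A terminating and confluent linear lambda calculus.
In \emph{RTA 2006}, LNCS 4098, pages 166--180. Springer, 2006.

\bibitem[PD01]{PD01}
F.~Pfenning and R.~Davies.
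A judgmental reconstruction of modal logic.
\emph{Mathematical Structures in Computer Science}, 11(4):511--540, 2001.

\bibitem[Pra65]{Pra65}
D.~Prawitz.
\emph{Natural Deduction: A Proof-Theoretical Study}.
Almqvist \& Wiksell, 1965.

\bibitem[SdV12]{SdV12}
P.~Severi and F.-J. de~Vries.
Pure type systems with corecursion on streams.
In \emph{ICFP 2012}. ACM, 2012.

\bibitem[Sha14]{Sha14}
D.~S. Shamkanov.
Circular proofs for the G\"odel-L\"ob provability logic.
\emph{Mathematical Notes}, 96:575--585, 2014.

\bibitem[SMS26]{SMS26}
B.~Sierra~Miranda and T.~Studer.
Uniform Lyndon interpolation via non-wellfounded proofs.
arXiv:2606.31890, 2026.

\bibitem[SS21]{SS21}
Y.~Savateev and D.~Shamkanov.
Non-well-founded proofs for the Grzegorczyk modal logic.
\emph{The Review of Symbolic Logic}, 14(1):22--50, 2021.

\bibitem[Val26]{Val26}
N.~Valliappan.
Cover semantics for intuitionistic modalities.
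In \emph{MFPS 2026}. arXiv:2607.11352.

\bibitem[vdGI21]{vdGI21}
I.~van~der Giessen and R.~Iemhoff.
Sequent calculi for intuitionistic G\"odel-L\"ob logic.
\emph{Notre Dame Journal of Formal Logic}, 62(2):221--246, 2021.

\bibitem[vdPS95]{vdPS95}
J.~van~de Pol and H.~Schwichtenberg.
Strict functionals for termination proofs.
In \emph{TLCA 1995}, LNCS 902, pages 350--364. Springer, 1995.

\bibitem[Woj08]{Woj08}
A.~Wojdyga.
Short proofs of strong normalization.
arXiv:0804.2535, 2008.

\end{thebibliography}

\end{document}
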